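\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ahom}{\bar{\mathbf{a}}}
\newcommand{\shom}{\bar{\mathbf{s}}}
\newcommand{\khom}{\bar{\mathbf{k}}}
\newcommand{\cu}{\square}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

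\newcommand{\addperiod}[1]{#1.}
\titleformat{\section}{\centering\normalfont\Large}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{\addperiod}

\title{Stochastic homogenization of coarse-grained elliptic equations\\ by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lau's quenched homogenization theorem for divergence-form equations with stationary, ergodic, coarse-grained elliptic coefficients. For smooth data we identify the limit by the chain rule and Minty's argument, using only first moments of the coefficients. Coarse-grained ellipticity enters through one energy estimate, which extends the convergence to fractional Sobolev data and norms. As a consequence, the restriction~$s+t<1$ on the ellipticity exponents can be dropped.
\end{abstract}

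\section{Introduction}

\subsection{Statement of results}
This paper concerns the large-scale behaviour of the Dirichlet problem
\begin{equation}
\label{e.PDE}
\nabla\cdot\a\nabla w=\nabla\cdot\f\quad\mbox{in }U\subset\R^d\,,\qquad w=g\quad\mbox{on }\partial U\,,
\end{equation}
for a stationary and ergodic random matrix field~$\a$ in dimension~$d\geq2$. We write~$\s$ and~$\k$ for the symmetric and skew-symmetric parts of~$\a$. Both may be unbounded, and~$\s$ may degenerate. Lau~\cite[Theorem 1.1]{Lau} showed that~\eqref{e.PDE} homogenizes under a version of the coarse-grained ellipticity condition of Armstrong and Kuusi~\cite{AK.HC}. Our purpose is to prove this theorem by elementary means. The hypotheses and the notion of solution are recalled in Section~\ref{ss.assumptions}. For~$m\in\R$ we set~$\cu_m\coloneqq(-\frac12 3^m,\frac12 3^m)^d$.

\begin{theorem}
\label{t.main}
Suppose that~\ref{a.stationarity}--\ref{a.ellipticity} hold, the last with exponents~$s,t\in(0,1)$. There is a deterministic matrix~$\ahom$, whose symmetric and skew-symmetric parts satisfy
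\begin{equation}
\label{e.bounds}
\E\biggl[\fint_{\cu_0}\s^{-1}\biggr]^{-1}\leq\shom\leq\shom+\khom^t\shom^{-1}\khom\leq\E\biggl[\fint_{\cu_0}(\s+\k^t\s^{-1}\k)\biggr]\,,
\end{equation}
such that the following holds almost surely. For all~$n\in\Z$,~$\alpha\in(\max\{s,t\},1)$ and~$u\in H^{1+\alpha}(\cu_n)$, the solution~$u^\ep$ of
\begin{equation}
\label{e.Dirichlet}
\nabla\cdot\a(\tfrac{\cdot}{\ep})\nabla u^\ep=\nabla\cdot\ahom\nabla u\quad\mbox{in }\cu_n\,,\qquad u^\ep=u\quad\mbox{on }\partial\cu_n
\end{equation}
is well defined for every~$\ep\in(0,1)$, and
\begin{equation}
\label{e.limit}
\lim_{\ep\to0}\Bigl(\|\nabla u^\ep-\nabla u\|_{H^{-\alpha}(\cu_n)}+\|\a(\tfrac{\cdot}{\ep})\nabla u^\ep-\ahom\nabla u\|_{H^{-\alpha}(\cu_n)}\Bigr)=0\,.
\end{equation}
\end{theorem}

The theorem in~\cite{Lau} has the additional hypothesis~$s+t<1$, which we do not need. The matrix~$\ahom$ is the same as the one found there, since it is determined by~\eqref{e.limit} for affine~$u$. We deduce Theorem~\ref{t.main} from the following statement, in which coarse-grained ellipticity is not assumed.

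\begin{theorem}
\label{t.weak}
Suppose that~\ref{a.stationarity}--\ref{a.moments} hold. There is a deterministic matrix~$\ahom$ satisfying~\eqref{e.bounds} such that the following holds almost surely. Let~$U$ be a bounded Lipschitz domain, let~$\f$ and~$g$ be smooth on~$\overline U$, and let~$u^\ep$ and~$u$ solve~\eqref{e.PDE} with coefficients~$\a(\frac{\cdot}{\ep})$ and~$\ahom$, respectively. Then, as~$\ep\to0$,
\begin{equation*}
\nabla u^\ep\rightharpoonup\nabla u\quad\mbox{and}\quad\a(\tfrac{\cdot}{\ep})\nabla u^\ep\rightharpoonup\ahom\nabla u\qquad\mbox{weakly in }L^1(U)\,.
\end{equation*}
\end{theorem}

The idea is as follows. First moments make gradients and fluxes weakly compact in~$L^1$. This is too little for the classical div-curl lemma, but to identify the limit we need only the \emph{sign} of their product. If~$\nabla\cdot\a\nabla w=h$, then the flux~$F=\a\nabla w$ satisfies
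\begin{equation}
\label{e.idea}
\nabla\cdot\bigl(\arctan(w)F\bigr)-\arctan(w)h=\frac{\nabla w\cdot F}{1+w^2}\geq0\,.
\end{equation}
The left side is linear in~$F$ and bounded in~$w$, so it passes to weak~$L^1$ limits. Applying this to the difference between~$u^\ep$ and a corrected affine function gives a monotonicity inequality which determines the limiting flux.

The proof in~\cite{Lau} first shows that the coarse-grained matrices converge, by a subadditive ergodic theorem. It then shows that the upper and lower limiting matrices agree, by multiscale estimates for the equation and its adjoint; this is where~$s+t<1$ is used. Finally it converts convergence of the matrices into convergence of solutions, by a deterministic error bound based on duality and elliptic regularity. Our proof needs none of these three steps, and it does not reprove these intermediate results. It relies on the Lax--Milgram and Dunford--Pettis theorems, basic facts about Sobolev spaces, and the additive ergodic theorem.

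There are several precedents for Theorem~\ref{t.weak}. Unbounded~$\k$ with uniformly elliptic~$\s$ was studied by Oelschl\"ager~\cite{Oel} and by Avellaneda and Majda~\cite{AM}, and Fehrman~\cite{Feh} proved quenched homogenization in that setting for square-integrable~$\k$. For degenerate variational problems under minimal moment conditions, see Ruf and Ruf~\cite{RR}. On the lattice, T\'oth~\cite{Toth} recently proved a central limit theorem for the random walk, in probability with respect to the environment, under the analogue of~\ref{a.moments}. Regularity theory under coarse-grained ellipticity is developed in~\cite{AADKM,AAKT}.

The individual tools below are not new. Stationary correctors go back to Kozlov~\cite{Koz} and Papanicolaou and Varadhan~\cite{PV}. Solutions obtained by cutting off~$\k$, which satisfy an energy inequality, are the approximation solutions of Zhikov~\cite{Zhi97}. The use of Minty's argument~\cite{Min} with oscillating test functions is due to Tartar; see~\cite{Tar}. Testing with a bounded function of the solution is standard~\cite{BM,Mur}, and is how uniqueness is proved in~\cite{Feh,Lau}. Truncation is also a known way to obtain homogenization and compensated compactness at low integrability~\cite{CS,ZP,CDM,BC}, and our use of~\eqref{e.idea} is an elementary, one-sided instance of it. Lastly, Proposition~\ref{p.energy} is a version of~\cite[Propositions 2.3 and 2.4]{Lau}, from which we take the comparison with local Dirichlet and Neumann problems. We shorten the argument by treating the right-hand side one scale at a time.

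Section~\ref{s.estimates} contains the deterministic estimates. We prove Theorem~\ref{t.weak} in Section~\ref{s.convergence} and Theorem~\ref{t.main} in Section~\ref{s.homogenize}.

\subsection{Statement of assumptions}
\label{ss.assumptions}
As in~\cite{Lau}, let~$\Omega$ be the set of fields~$\a=\s+\k$ on~$\R^d$ such that~$\s$ is positive definite almost everywhere,~$\s,\s^{-1}\in L^1_{\mathrm{loc}}$, and
\begin{equation}
\label{e.skew}
\s^{-1/2}\k\s^{-1/2}\in L^\infty_{\mathrm{loc}}\qquad\mbox{or}\qquad\s^{-1/2}\k\,,\ \s^{-1/2}\nabla\cdot\k\in L^2_{\mathrm{loc}}\,.
\end{equation}
It carries the~$\sigma$-field generated by the integrals of~$\a$ against test functions, and the translations~$T_z\a=\a(\cdot+z)$. With~$|\cdot|$ denoting the spectral norm, set
\begin{equation*}
\b\coloneqq\s+\k^t\s^{-1}\k=\a\s^{-1}\a^t\qquad\mbox{and}\qquad\mu\coloneqq|\s^{-1}|+|\b|\in L^1_{\mathrm{loc}}\,.
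\end{equation*}
Let~$L^2_\s$ be the Hilbert space of vector fields with norm~$\|G\|_\s\coloneqq(\int G\cdot\s G)^{1/2}$, the domain of integration being clear from context. Since~$\a^t\b^{-1}\a=\s$, we have
\begin{equation}
\label{e.pointwise}
|\xi|^2+|\a\xi|^2\leq\mu\,\xi\cdot\s\xi\qquad\mbox{for all }\xi\in\R^d\,.
\end{equation}
By the Cauchy--Schwarz inequality it follows that, for every bounded measurable~$\psi\geq0$,
\begin{equation}
\label{e.CS}
\int\psi\,\bigl(|G|+|\a G|\bigr)\leq\Bigl(2\int\psi^2\mu\Bigr)^{1/2}\|G\|_\s\,.
\end{equation}

For a bounded Lipschitz domain~$U$, let~$H^1_\s(U)\subseteq W^{1,1}(U)$ and~$H^1_{\s,0}(U)\subseteq W^{1,1}_0(U)$ be the closures of~$C^\infty(\overline U)$ and~$C_c^\infty(U)$ for the norm~$\|w\|_{L^1}+\|\nabla w\|_\s$.\footnote{In~\cite[Section 2.1]{Lau} these spaces are introduced through finiteness of the norm and are then identified with these closures. Since density of smooth functions is not automatic for general weights~\cite{Zhi98}, we take the closures as the definition.} By the Poincar\'e inequality in~$W^{1,1}$, the gradients of elements of~$H^1_\s(U)$ form a closed subspace of~$L^2_\s(U)$. Equations are understood in the sense of distributions. For smooth data, the solution of~\eqref{e.PDE} is the unique one in~$g+H^1_{\s,0}(U)$. For data in~$H^\alpha\times H^{1+\alpha}$ it is obtained by continuous extension, as in~\cite[Section 2.2]{Lau}. Both constructions are justified in Section~\ref{s.estimates}. We use the Sobolev--Slobodeckij norm on~$H^\alpha(U)$ and set
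\begin{equation*}
\|F\|_{H^{-\alpha}(U)}\coloneqq\sup\biggl\{\int_UF\cdot\f\,:\,\f\in C^\infty(\overline U;\R^d)\,,\ \|\f\|_{H^\alpha(U)}\leq1\biggr\}\,.
\end{equation*}
This dominates the norm defined with compactly supported~$\f$, so~\eqref{e.limit} holds for that norm as well.

Let~$\cA(U)\coloneqq\{w\in H^1_\s(U):\nabla\cdot\a\nabla w=0\}$. The coarse-grained matrices~$\s_*^{-1}(U)$ and~$\b(U)$ are the symmetric matrices given by
\begin{align*}
p\cdot\s_*^{-1}(U)p&=\sup_{w\in\cA(U)}\fint_U\bigl(2p\cdot\nabla w-\nabla w\cdot\s\nabla w\bigr)\,,\\
p\cdot\b(U)p&=\sup_{w\in\cA(U)}\fint_U\bigl(2p\cdot\a\nabla w-\nabla w\cdot\s\nabla w\bigr)\,.
\end{align*}
These are~$2J(U,0,p)$ and~$2J(U,p,0)$ in the notation of~\cite{Lau}. Optimizing over~$p$ gives the only property of these matrices that we need: for~$w\in\cA(U)$,
\begin{equation}
\label{e.cg}
\biggl|\fint_U\nabla w\biggr|^2+\biggl|\fint_U\a\nabla w\biggr|^2\leq\bigl(|\s_*^{-1}(U)|+|\b(U)|\bigr)\fint_U\nabla w\cdot\s\nabla w\,.
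\end{equation}
For a cube~$U$ and an integer~$j\geq0$, let~$\cQ_j(U)$ be the partition of~$U$ into~$3^{jd}$ congruent open cubes. The coarse-grained ellipticity constants are defined for~$m\in\R$ by
\begin{align*}
\lambda_s^{-1}(\cu_m)&\coloneqq(1-3^{-2s})\sum_{j\geq0}3^{-2sj}\max_{Q\in\cQ_j(\cu_m)}|\s_*^{-1}(Q)|\,,\\
\Lambda_t(\cu_m)&\coloneqq(1-3^{-2t})\sum_{j\geq0}3^{-2tj}\max_{Q\in\cQ_j(\cu_m)}|\b(Q)|\,.
\end{align*}
The hypotheses on the law~$\P$ of~$\a\in\Omega$ are the following.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{a.stationarity} \emph{Stationarity:} $\P$ is invariant under~$T_z$ for every~$z\in\Z^d$.
\item\label{a.ergodicity} \emph{Ergodicity:} every event invariant under all~$T_z$,~$z\in\Z^d$, has probability zero or one.
\item\label{a.moments} \emph{First moments:} $\E[\fint_{\cu_0}\s^{-1}]$ and~$\E[\fint_{\cu_0}\b]$ are finite. Equivalently,~$\E[\fint_{\cu_0}\mu]<\infty$.
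\item\label{a.ellipticity} \emph{Coarse-grained ellipticity:} for some~$s,t\in(0,1)$, almost surely,
\begin{equation*}
\limsup_{m\to\infty}\bigl(\lambda_s^{-1}(\cu_m)+\Lambda_t(\cu_m)\bigr)<\infty\,.
\end{equation*}
\end{enumerate}
The scale~$m$ in~\ref{a.ellipticity} is real. This follows~\cite{Lau}, where the constants are extended to real scales in Section~1.2 and the hypothesis is applied at~$m=-\log_3\ep$ in the proof of Corollary~4.2.

\section{Deterministic estimates}
\label{s.estimates}

\subsection{Solvability and the chain rule}
We state the existence result on a general measure space, so that it provides Dirichlet solutions, Neumann solutions and correctors at once.

\begin{proposition}
\label{p.existence}
Let~$\a$ be a measurable matrix field on a finite measure space~$X$, with~$\s>0$ and~$\mu\in L^1(X)$. Let~$V$ be a linear space of bounded vector fields, with closure~$\overline V$ in~$L^2_\s(X)$. For any bounded vector fields~$\f,\g$ there exists~$G\in\g+\overline V$ such that
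\begin{equation}
\label{e.existence}
\int\Phi\cdot(\a G-\f)=0\quad\mbox{for all }\Phi\in V\,,\qquad\|G\|_\s^2\leq\int\g\cdot\a G+\int\f\cdot(G-\g)\,.
\end{equation}
On any finite-dimensional space of data~$(\f,\g)$, the field~$G$ can be chosen linear in the data.
\end{proposition}

\begin{proof}
Let~$\a_N$ equal~$\a$ on~$\{\mu\leq N\}$ and~$\s$ elsewhere. Since~$\s\leq\b$, the inequalities~\eqref{e.pointwise} and~\eqref{e.CS} hold for~$\a_N$ with the same~$\mu$. The form~$\int\Phi\cdot\a_N\Psi$ is coercive on~$L^2_\s$, and it is bounded by~\eqref{e.pointwise}. The Lax--Milgram theorem gives~$G_N\in\g+\overline V$, linear in the data, with~$\int\Phi\cdot(\a_NG_N-\f)=0$ for all~$\Phi\in\overline V$. Taking~$\Phi=G_N-\g$, we get
\begin{equation*}
\|G_N\|_\s^2=\int\g\cdot\a_NG_N+\int\f\cdot(G_N-\g)\,.
\end{equation*}
By~\eqref{e.CS}, the sequence~$G_N$ is bounded in~$L^2_\s$, so a subsequence converges weakly to some~$G\in\g+\overline V$. By~\eqref{e.CS} again,~$G_N\rightharpoonup G$ and~$\a G_N\rightharpoonup\a G$ in~$L^1$, while
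\begin{equation*}
\|(\a-\a_N)G_N\|_{L^1}\leq C\Bigl(\int_{\{\mu>N\}}\mu\Bigr)^{1/2}\to0\,.
\end{equation*}
Weak lower semicontinuity of the norm now gives~\eqref{e.existence}. For the last assertion, use the same subsequence for each element of a basis.
\end{proof}

From now on~$\theta\coloneqq\arctan$. The next proposition justifies~\eqref{e.idea}. It is the only place where the alternatives in~\eqref{e.skew} play a role.

\begin{proposition}
\label{p.chain}
Let~$\a\in\Omega$, let~$U$ be a bounded Lipschitz domain, and let~$w\in H^1_\s(U)$ satisfy~$\nabla\cdot\a\nabla w=h\in L^\infty(U)$. Then, in the sense of distributions,
\begin{equation}
\label{e.chain}
\nabla\cdot\bigl(\theta(w)\a\nabla w\bigr)-\theta(w)h=\theta'(w)\nabla w\cdot\s\nabla w\,.
\end{equation}
If moreover~$w\in H^1_{\s,0}(U)$ and~$h=0$, then~$w=0$.
\end{proposition}

\begin{proof}
There is~$C=C(\a,U)$ such that, for~$\varphi\in C_c^\infty(U)$ and~$v\in H^1_\s(U)$,
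\begin{equation}
\label{e.form}
\biggl|\int_U\nabla\varphi\cdot\a\nabla v\biggr|\leq C\bigl(\|\nabla\varphi\|_\s+\|\varphi\|_{L^\infty}\bigr)\|\nabla v\|_\s\,.
\end{equation}
This is immediate under the first alternative in~\eqref{e.skew}. Under the second, it follows for smooth~$v$ from~$\int\nabla\varphi\cdot\k\nabla v=-\int\varphi\,(\nabla\cdot\k)\cdot\nabla v$, where~$(\nabla\cdot\k)_j=\sum_i\partial_i\k_{ij}$, and then for all~$v$ by density.

Choose~$w_i\in C^\infty(\overline U)$ converging to~$w$ in~$H^1_\s(U)$ and almost everywhere. For~$\eta\in C_c^\infty(U)$, the test functions~$\varphi_i=\eta\,\theta(w_i)$ are bounded in~$L^\infty(U)$ and in~$H^1_\s(U)$. Applying~\eqref{e.form} with~$v=w-w_i$, we find
\begin{equation*}
-\int_Uh\varphi_i=\int_U\nabla\varphi_i\cdot\a\nabla w_i+o(1)=\int_U\theta(w_i)\nabla\eta\cdot\a\nabla w_i+\int_U\eta\,\theta'(w_i)\nabla w_i\cdot\s\nabla w_i+o(1)\,.
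\end{equation*}
Both~$\a\nabla w_i$ and~$\nabla w_i\cdot\s\nabla w_i$ converge in~$L^1$, and~$\theta,\theta'$ are bounded and continuous. Letting~$i\to\infty$ proves~\eqref{e.chain}. If~$w\in H^1_{\s,0}(U)$, we may instead take~$w_i\in C_c^\infty(U)$ and~$\eta=1$. For~$h=0$ this gives~$\int_U\theta'(w)\nabla w\cdot\s\nabla w=0$, and so~$w=0$.
\end{proof}

Let~$\f$ and~$g$ be smooth on~$\overline U$. Proposition~\ref{p.existence}, with~$V=\nabla C_c^\infty(U)$ and~$\g=\nabla g$, gives a solution~$w\in g+H^1_{\s,0}(U)$ of~\eqref{e.PDE} with
\begin{equation}
\label{e.energy.ineq}
\|\nabla w\|_\s^2\leq\int_U\nabla g\cdot\a\nabla w+\int_U\f\cdot(\nabla w-\nabla g)\,.
\end{equation}
By Proposition~\ref{p.chain}, two solutions which differ by an element of~$H^1_{\s,0}(U)$ are equal. Hence~$w$ is unique and depends linearly on~$(\f,g)$.

\subsection{A coarse-grained energy estimate}
Fix a cube~$U$ and~$\alpha\in(0,1)$. Write~$\cQ_j=\cQ_j(U)$ and~$\|\cdot\|=\|\cdot\|_{L^2(U)}$. Let~$P_j$ be the operator which replaces a function by its average on each cube of~$\cQ_j$, with~$P_{-1}=0$, and set~$\f_k\coloneqq P_k\f-P_{k-1}\f$. By Jensen's inequality,
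\begin{equation*}
\|\f-P_k\f\|^2\leq\sum_{Q\in\cQ_k}\frac1{|Q|}\int_Q\int_Q|\f(x)-\f(y)|^2\,dx\,dy\leq C3^{-2\alpha k}\|\f\|_{H^\alpha(U)}^2\,,
\end{equation*}
and therefore
\begin{equation}
\label{e.pieces}
\|\f_k\|\leq C3^{-\alpha k}\|\f\|_{H^\alpha(U)}\qquad\mbox{for all }k\geq0\,.
\end{equation}
For smooth~$\f$ the series~$\sum_k\f_k$ converges uniformly to~$\f$, so~$\int_UF\cdot\f=\sum_k\int_UP_kF\cdot\f_k$ for every~$F\in L^1(U)$. This yields a simple form of~\cite[Lemma A.1]{AK.HC}:
\begin{equation}
\label{e.negative}
\|F\|_{H^{-\alpha}(U)}\leq C\sum_{k\geq0}3^{-\alpha k}\|P_kF\|\,.
\end{equation}
Let~$\cH_j$ be the space of vector fields which, on each~$Q\in\cQ_j$, are the gradient of an element of~$\cA(Q)$.

\begin{proposition}
\label{p.energy}
Let~$\a\in\Omega$,~$\gamma\in(0,\alpha)$ and~$K<\infty$, and suppose that
\begin{equation}
\label{e.K}
\|P_jG\|+\|P_j(\a G)\|\leq K3^{\gamma j}\|G\|_\s\qquad\mbox{for all }j\geq0\mbox{ and }G\in\cH_j\,.
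\end{equation}
There is~$C=C(K,\alpha,\gamma,U)$ such that, for smooth~$\f$ and~$g$, the solution of~\eqref{e.PDE} satisfies
\begin{equation}
\label{e.energy}
\|\nabla w\|_\s+\sup_{j\geq0}3^{-\gamma j}\bigl(\|P_j\nabla w\|+\|P_j(\a\nabla w)\|\bigr)\leq C\bigl(\|\f\|_{H^\alpha(U)}+\|\nabla g\|_{H^\alpha(U)}\bigr)\,.
\end{equation}
\end{proposition}

\begin{proof}
Set~$D\coloneqq\|\f\|_{H^\alpha(U)}+\|\nabla g\|_{H^\alpha(U)}$.

\smallskip
\emph{Step 1: The averages.}
Fix~$j\geq0$, and let~$V$ be either of the spaces
\begin{equation*}
V_{\mathrm{Dir}}\coloneqq\bigoplus_{Q\in\cQ_j}\nabla C_c^\infty(Q)\,,\qquad V_{\mathrm{Neu}}\coloneqq\bigoplus_{Q\in\cQ_j}\nabla C^\infty(\overline Q)\,.
\end{equation*}
For each~$k>j$, let~$G_k\in\overline V$ be given by Proposition~\ref{p.existence} with data~$(\f_k,0)$. Since~$\f_k$ is constant on each cube of~$\cQ_k$, we have~$G_k\in\cH_k$. Hence, by~\eqref{e.existence} and~\eqref{e.K},
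\begin{equation*}
\|G_k\|_\s^2\leq\int_U\f_k\cdot G_k=\int_U\f_k\cdot P_kG_k\leq K3^{\gamma k}\|\f_k\|\,\|G_k\|_\s\,.
\end{equation*}
By~\eqref{e.pieces} and~$\gamma<\alpha$, the series~$G\coloneqq\sum_{k>j}G_k$ converges in~$\overline V$. Its sum satisfies~$\|G\|_\s\leq CD$ and
\begin{equation}
\label{e.local}
\int_U\Phi\cdot\a G=\int_U\Phi\cdot(\f-P_j\f)\qquad\mbox{for all }\Phi\in V\,.
\end{equation}
In particular~$\nabla w-G\in\cH_j$. If~$V=V_{\mathrm{Dir}}$, then~$P_jG=0$, because~$P_j$ vanishes on~$V$. If~$V=V_{\mathrm{Neu}}$, then~$P_j(\a G)=0$, because~\eqref{e.local} allows any~$\Phi$ which is constant on each cube of~$\cQ_j$. We apply~\eqref{e.K} to~$\nabla w-G$, with the first choice for the gradient and the second for the flux, and obtain
\begin{equation}
\label{e.averages}
\|P_j\nabla w\|+\|P_j(\a\nabla w)\|\leq C3^{\gamma j}\bigl(\|\nabla w\|_\s+D\bigr)\,.
\end{equation}

\smallskip
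\emph{Step 2: The energy.}
By~\eqref{e.energy.ineq},~\eqref{e.negative} and~\eqref{e.averages},
\begin{equation*}
\|\nabla w\|_\s^2\leq D\bigl(\|\a\nabla w\|_{H^{-\alpha}(U)}+\|\nabla w\|_{H^{-\alpha}(U)}\bigr)+D^2\leq CD\bigl(\|\nabla w\|_\s+D\bigr)\,.
\end{equation*}
Thus~$\|\nabla w\|_\s\leq CD$, and inserting this in~\eqref{e.averages} gives~\eqref{e.energy}.
\end{proof}

Assume~\eqref{e.K}. By~\eqref{e.energy} and the Poincar\'e inequality for~$w-g\in W^{1,1}_0(U)$, the map~$(\f,g)\mapsto w$ extends uniquely to a bounded linear map from~$H^\alpha(U;\R^d)\times H^{1+\alpha}(U)$ to~$H^1_\s(U)$. Convergence in~$H^1_\s(U)$ implies convergence of gradients and fluxes in~$L^1(U)$. The extended solution therefore still satisfies the equation in~\eqref{e.PDE}, has trace~$g$, and obeys~\eqref{e.energy}.

\section{Convergence of gradients and fluxes}
\label{s.convergence}

In this section we assume only~\ref{a.stationarity}--\ref{a.moments} and prove Theorem~\ref{t.weak}.

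\subsection{Ergodic theorem and correctors}
A jointly measurable field~$F(x,\a)$ is \emph{stationary} if~$F(x+z,\a)=F(x,T_z\a)$ for all~$z\in\Z^d$. The coefficient field is one, once its point values are defined as limits of mollifications. We identify stationary fields with functions on the probability space~$X\coloneqq\cu_0\times\Omega$, and write
\begin{equation*}
\langle F\rangle\coloneqq\E\biggl[\int_{\cu_0}F\biggr]\qquad\mbox{and}\qquad F^\ep\coloneqq F(\tfrac{\cdot}{\ep},\a)\,.
\end{equation*}
The multiparameter ergodic theorem states that if~$\langle|F|\rangle<\infty$ then, almost surely,~$\fint_QF^\ep\to\langle F\rangle$ as~$\ep\to0$ for every cube~$Q$; see~\cite[Section 6.2]{Kre} and~\cite[Section 7.1]{JKO}. Applying it also to~$(|F|-N)_+$ for~$N\in\mathbb N$ shows that~$F^\ep$ is uniformly integrable on bounded sets along every sequence~$\ep\to0$. Hence, almost surely,
\begin{equation}
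\label{e.ergodic}
F^\ep\rightharpoonup\langle F\rangle\quad\mbox{weakly in }L^1(U)\mbox{ for every bounded domain }U\,.
\end{equation}

\begin{proposition}
\label{p.corrector}
There are stationary fields~$G_p\in L^2_\s(X)$, linear in~$p\in\R^d$, such that~$\langle G_p\rangle=p$ and, almost surely,~$G_p$ is the gradient of an element of~$\cA(\cu_n)$ on each~$\cu_n$,~$n\in\mathbb N$. The matrix defined by~$\ahom p\coloneqq\langle\a G_p\rangle$ satisfies~\eqref{e.bounds}.
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.}
Let~$V$ be the span of the bounded stationary fields
\begin{equation*}
\Phi(x,\a)=\sum_{z\in\Z^d}\zeta(T_z\a)\nabla\varphi(x-z)\,,
\end{equation*}
where~$\zeta$ is a bounded random variable and~$\varphi\in C_c^\infty(\R^d)$. By~\ref{a.stationarity}, for every stationary~$F\in L^1(X)$,
\begin{equation}
\label{e.unfold}
\langle\Phi\cdot F\rangle=\E\biggl[\zeta\int_{\R^d}\nabla\varphi\cdot F\biggr]\,.
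\end{equation}
Let~$G_p\in p+\overline V$ be given by Proposition~\ref{p.existence} with data~$(0,p)$. Taking~$F$ constant in~\eqref{e.unfold} shows that elements of~$V$ have mean zero, so~$\langle G_p\rangle=p$. Taking~$F=\a G_p$, with~$\zeta$ arbitrary and~$\varphi$ in a countable dense family, shows that~$\nabla\cdot\a G_p=0$ in~$\R^d$ almost surely.

Choose~$\Phi_i\in V$ with~$\sum_i\|p+\Phi_i-G_p\|_{L^2_\s(X)}^2<\infty$. By stationarity, almost surely~$p+\Phi_i\to G_p$ in~$L^2_\s(\cu_n)$ for every~$n$. Each realization of~$p+\Phi_i$ is the gradient of a smooth function, so~$G_p$ is the gradient of an element of~$H^1_\s(\cu_n)$.

\smallskip
\emph{Step 2: Bounds.}
The inequality in~\eqref{e.existence} reads~$\langle G_p\cdot\s G_p\rangle\leq p\cdot\shom p$. For a positive definite, integrable matrix field~$M$, averaging~$2q\cdot F-q\cdot Mq\leq F\cdot M^{-1}F$ and optimizing over~$q\in\R^d$ gives
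\begin{equation*}
\langle F\rangle\cdot\langle M\rangle^{-1}\langle F\rangle\leq\langle F\cdot M^{-1}F\rangle\,.
\end{equation*}
For both~$(F,M)=(G_p,\s^{-1})$ and~$(F,M)=(\a G_p,\b)$, the right side equals~$\langle G_p\cdot\s G_p\rangle$. Therefore
\begin{equation*}
\langle\s^{-1}\rangle^{-1}\leq\shom\qquad\mbox{and}\qquad\ahom^t\langle\b\rangle^{-1}\ahom\leq\shom\,.
\end{equation*}
By the first inequality,~$\shom>0$ and so~$\ahom$ is invertible. Inverting the second gives~$\ahom\shom^{-1}\ahom^t\leq\langle\b\rangle$. Since~$\ahom\shom^{-1}\ahom^t=\shom+\khom^t\shom^{-1}\khom$, this proves~\eqref{e.bounds}.
\end{proof}

\subsection{Identification of the limit}
We now compare~$u^\ep$ with the rescaled fields~$G_p^\ep$.

\begin{proof}[Proof of Theorem~\ref{t.weak}]
Fix a realization for which the conclusion of Proposition~\ref{p.corrector} holds and~\eqref{e.ergodic} holds for~$\mu$,~$G_p$ and~$\a G_p$. By linearity, one event of full probability serves for all~$p$. It suffices to show that every sequence~$\ep\to0$ has a subsequence along which the asserted limits hold. Set~$h\coloneqq\nabla\cdot\f$, and note that~$\a^\ep\in\Omega$.

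\smallskip
\emph{Step 1: Compactness.}
Since~$\int_U\mu^\ep$ is bounded,~\eqref{e.energy.ineq} and~\eqref{e.CS} give~$\|\nabla u^\ep\|_{\s^\ep}\leq C$. By~\eqref{e.CS} again,
\begin{equation}
\label{e.equi}
\int_U\psi\,\bigl(|\nabla u^\ep|+|\a^\ep\nabla u^\ep|\bigr)\leq C\Bigl(\int_U\psi^2\mu^\ep\Bigr)^{1/2}\qquad\mbox{for all bounded }\psi\geq0\,.
\end{equation}
Taking indicator functions for~$\psi$ shows that the gradients and fluxes inherit uniform integrability from~$\mu^\ep$. By the Dunford--Pettis theorem, along a subsequence,
\begin{equation*}
\nabla u^\ep\rightharpoonup\nabla v\quad\mbox{and}\quad\a^\ep\nabla u^\ep\rightharpoonup F\qquad\mbox{weakly in }L^1(U)\,,
\end{equation*}
where~$v\in g+W^{1,1}_0(U)$ and~$\nabla\cdot F=h$. For a bounded vector field~$\Psi$, we take~$\psi=|\Psi|$ in~\eqref{e.equi} and use~$\mu^\ep\rightharpoonup\langle\mu\rangle$ to get
\begin{equation*}
\biggl|\int_U\Psi\cdot\nabla v\biggr|+\biggl|\int_U\Psi\cdot F\biggr|\leq C\|\Psi\|_{L^2(U)}\,.
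\end{equation*}
Thus~$\nabla v$ and~$F$ belong to~$L^2(U)$, and~$v\in g+H^1_0(U)$.

\smallskip
\emph{Step 2: Monotonicity.}
We claim that, for each~$p\in\R^d$,
\begin{equation}
\label{e.monotone}
(\nabla v-p)\cdot(F-\ahom p)\geq0\qquad\mbox{almost everywhere in }U\,.
\end{equation}
Let~$w^\ep\in H^1_{\s^\ep}(U)$ be the mean-zero function with~$\nabla w^\ep=\nabla u^\ep-G_p^\ep$. It solves~$\nabla\cdot\a^\ep\nabla w^\ep=h$, so Proposition~\ref{p.chain} gives
\begin{equation}
\label{e.sign}
\nabla\cdot\bigl(\theta(w^\ep)\a^\ep\nabla w^\ep\bigr)-\theta(w^\ep)h\geq0\,.
\end{equation}
We have~$\nabla w^\ep\rightharpoonup\nabla v-p$ and~$\a^\ep\nabla w^\ep\rightharpoonup F-\ahom p$ in~$L^1(U)$. By Rellich's theorem,~$w^\ep\to w$ in~$L^1(U)$, where~$w\in H^1(U)$ and~$\nabla w=\nabla v-p$. The product~$(\theta(w^\ep)-\theta(w))\,\a^\ep\nabla w^\ep$ tends to zero in~$L^1(U)$, because its first factor is bounded and tends to zero in measure, while its second is uniformly integrable. We may therefore pass to the limit in~\eqref{e.sign}, and find
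\begin{equation*}
0\leq\nabla\cdot\bigl(\theta(w)(F-\ahom p)\bigr)-\theta(w)h=\theta'(w)\,(\nabla v-p)\cdot(F-\ahom p)\,.
\end{equation*}
The equality is the usual product rule for~$\theta(w)\in H^1(U)$ and the field~$F-\ahom p\in L^2(U)$, whose divergence is~$h$. As~$\theta'>0$, the claim follows.

\smallskip
\emph{Step 3: Minty's argument.}
For almost every~$x$, the inequality~\eqref{e.monotone} holds at~$x$ for all rational~$p$, and hence for all~$p$. Take~$p=\nabla v(x)-\tau e$ with~$e\in\R^d$ and~$\tau>0$, divide by~$\tau$, and let~$\tau\to0$. This gives~$e\cdot(F(x)-\ahom\nabla v(x))\geq0$ for every~$e$, so~$F=\ahom\nabla v$. Thus~$v\in g+H^1_0(U)$ solves~$\nabla\cdot\ahom\nabla v=\nabla\cdot\f$. Since~$\shom>0$, we conclude that~$v=u$ and~$F=\ahom\nabla u$.
\end{proof}

\section{Homogenization of the Dirichlet problem}
\label{s.homogenize}

Theorem~\ref{t.weak} gives convergence of the averages at each fixed scale, and Proposition~\ref{p.energy} allows us to sum over the scales.

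\begin{proof}[Proof of Theorem~\ref{t.main}]
Let~$\ahom$ be the matrix of Theorem~\ref{t.weak}. Fix a realization for which the conclusion of that theorem and the bound in~\ref{a.ellipticity} hold. Let~$U=\cu_n$ and~$\gamma=\max\{s,t\}<\alpha$.

\smallskip
\emph{Step 1: A uniform bound.}
By~\ref{a.ellipticity}, the quantity~$\lambda_s^{-1}(\cu_m)+\Lambda_t(\cu_m)$ is bounded for large~$m$. Replacing~$m$ by~$m-1$ increases it by a factor of at most~$9$, because~$\cQ_j(\cu_{m-1})\subseteq\cQ_{j+1}(\cu_m)$. It is therefore bounded over all~$m\geq n$.

The coarse-grained matrices of~$\a^\ep$ in~$Q\in\cQ_j(U)$ are those of~$\a$ in~$\ep^{-1}Q\in\cQ_j(\cu_m)$, where~$m=n-\log_3\ep$. Their norms are thus at most~$C3^{2\gamma j}$. Multiplying~\eqref{e.cg} in each~$Q$ by~$|Q|$ and summing, we see that~$\a^\ep$ satisfies~\eqref{e.K} with~$K$ independent of~$\ep\in(0,1)$.

By Proposition~\ref{p.energy} and the paragraph after its proof, the solution~$u^\ep$ of~\eqref{e.Dirichlet} is defined for every~$u\in H^{1+\alpha}(U)$. The error
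\begin{equation*}
R^\ep u\coloneqq\bigl(\nabla u^\ep-\nabla u\,,\ \a^\ep\nabla u^\ep-\ahom\nabla u\bigr)
\end{equation*}
is linear in~$u$, and~\eqref{e.energy} with~$(\f,g)=(\ahom\nabla u,u)$ gives
\begin{equation}
\label{e.uniform}
\|P_jR^\ep u\|\leq C3^{\gamma j}\|u\|_{H^{1+\alpha}(U)}\qquad\mbox{for all }j\geq0\mbox{ and }\ep\in(0,1)\,.
\end{equation}

\smallskip
\emph{Step 2: Convergence.}
Fix~$j$. If~$u\in C^\infty(\overline U)$, then~$\|P_jR^\ep u\|\to0$ by Theorem~\ref{t.weak}, since~$P_j$ involves only finitely many averages. By~\eqref{e.uniform} and density, the same is true for every~$u\in H^{1+\alpha}(U)$. Finally, by~\eqref{e.negative},
\begin{equation*}
\|\nabla u^\ep-\nabla u\|_{H^{-\alpha}(U)}+\|\a^\ep\nabla u^\ep-\ahom\nabla u\|_{H^{-\alpha}(U)}\leq C\sum_{j\geq0}3^{-\alpha j}\|P_jR^\ep u\|\,.
\end{equation*}
Each term tends to zero, and by~\eqref{e.uniform} the~$j$th term is at most~$C3^{-(\alpha-\gamma)j}\|u\|_{H^{1+\alpha}(U)}$. Dominated convergence gives~\eqref{e.limit}.
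\end{proof}

\end{document}
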